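\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}[cor]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[cor]{Example}
\newcommand{\capc}{\operatorname{cap}}
\newcommand{\Tk}{\mathcal{T}^{tan}_{\le k}}

\begin{document}
\title{Capacity of Genomic Tandem Duplication\\ with Unbounded Duplication Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tandem duplication replaces a substring $v$ by $vv$. Jain, Farnoud, and Bruck proved that, over four or more symbols, duplications of bounded length cannot achieve full capacity. Their proof uses a forbidden substring, and no such substring exists when the length is unrestricted. We remove the bound on the length. For every alphabet and every seed, tandem duplications of arbitrary lengths generate at most $3.9^n$ strings of length $n$. The capacity over the DNA alphabet is therefore below $0.982$, and almost every DNA string of length $n$ has no ancestor of length at most $n/17$. The constant $3.9$ cannot be replaced by any number below $3.5$. We also show that the ternary system with seed $012$ and maximum duplication length $4$ or $5$, which is known to be fully expressive, has capacity between $0.976$ and $0.997$. Thus full expressiveness does not imply full capacity, even for bounded duplication length. Whether a ternary system with longer duplications can have full capacity remains open.
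\end{abstract}

\begin{IEEEkeywords}
Capacity, expressiveness, tandem duplication, deduplication, generating functions, free products
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
Repeats make up a large part of the human genome~\cite{Lander}. One mechanism that creates them is \emph{tandem duplication}, in which a segment is copied and the copy is placed next to the original, as in $A\underline{CGT}A\to A\underline{CGT}\,\underline{CGT}A$. How much diversity can this mechanism produce by itself? Following~\cite{FSB,JFB}, we start from a \emph{seed} and consider the system of all strings that can be reached by duplications of length at most $k$. Its \emph{capacity} is the exponential growth rate of the number of these strings, normalized so that the largest possible value is $1$. The system is \emph{fully expressive} if every string over the alphabet occurs inside one of its strings.

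Jain, Farnoud, and Bruck~\cite{JFB} computed the capacity for $k\le3$. They also proved that, for finite $k$ and at least four symbols, some string never occurs as a substring, and they deduced that the capacity is less than $1$. The resulting bound depends on the seed and tends to $1$ as $k$ grows. We begin with two examples that show the difficulties in going further.

\begin{exm}\label{exm:expr}
Allow duplications of all lengths, and let the seed $s$ contain every symbol. Suppose that some string of the system begins with $sy$, and let $a$ be a symbol. Duplicating the segment that runs from an occurrence of $a$ in $s$ to the end of $sy$ gives a string that begins with $sya$. By induction, the system is fully expressive. Hence its capacity cannot be bounded by finding a forbidden substring.
\end{exm}

\begin{exm}\label{exm:greedy}
One may try to count strings by undoing the duplications from left to right. The first repeat in $010121012$ is $0101$. Undoing it leaves $0121012$, which has no tandem repeat. Nevertheless, the string is generated by the seed $012$:
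\[
\underline{01}2\to 0\underline{1012}\to 010121012 .
\]
A count must therefore allow a repeat to be passed over and removed later.
\end{exm}

Our main result, Theorem~\ref{thm:main}, is that a tandem duplication system contains at most $3.9^n$ strings of length $n$, whatever the alphabet, the seed, and the duplication lengths. Since $3.9<4$, no system over four or more symbols has full capacity. The proof rests on the fact that a repeat needs to be passed over only in the kind of overlap seen in Example~\ref{exm:greedy}. In Theorem~\ref{thm:lower} we give lower bounds, which place the best constant valid for all alphabets in the interval $[3.5,3.9]$.

For three symbols, Theorem~\ref{thm:main} gives no information. In Theorem~\ref{thm:ternary} we use an invariant with values in a group to show that ternary systems with $k\le5$ do not have full capacity either. Table~\ref{tab:results} collects the bounds. The only systems for which full capacity is left undecided are the ternary ones with $k\ge6$.

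\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$|\Sigma|$ & seed & $k$ & capacity at least & capacity at most\\\hline\hline
$\ge4$ & arbitrary & $k\le\infty$ & & $\log_{|\Sigma|}3.9$\\\hline
$4$ & $0123$ & $4\le k\le\infty$ & $0.800$ & $0.982$\\\hline
$\ge11$ & $11$ distinct symbols & $11\le k\le\infty$ & $\log_{|\Sigma|}3.5$ & $\log_{|\Sigma|}3.9$\\\hline
$3$ & $012$ & $4,5$ & $0.976$ & $0.997$\\\hline
$3$ & $012$ & $6\le k\le\infty$ & $0.976$ & $1$\\\hline
\end{tabular}
\caption{Capacity bounds for $(\Sigma,s,\Tk)$.}
\label{tab:results}
\end{table}

\paragraph*{Related Work}
Farnoud, Schwartz, and Bruck~\cite{FSB} introduced the capacity of duplication systems. For unrestricted tandem duplication, they showed that the binary system has full capacity and gave a lower bound for larger alphabets. The best earlier lower bound that we know for three or more symbols is $\log_{|\Sigma|}\frac{3+\sqrt5}{2}$, the value for $k=3$ found in~\cite{JFB}. It equals about $0.876$ for three symbols and $0.694$ for four. The capacity for $k>3$ is posed as a problem in~\cite{JFB}. We know of no earlier upper bound below $1$ for the unrestricted quaternary system or for the ternary system with $k=4$. Other aspects of deduplication, namely the number of steps and the number of possible outcomes, are studied in~\cite{ABFJ} and~\cite{GS}.

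Several of our tools have precedents. Gascuel, Hendy, Jean-Marie, and McLachlan~\cite{Gascuel} enumerated tandem duplication trees by putting commuting duplications in a fixed order. The number of trees grows like $(27/4)^n$, which exceeds the number of all strings when $|\Sigma|\le6$. We also fix an order, but we use the symbols to discard many different histories of the same string. The strings in our lower bound are modelled on the procedure that erases repeats from left to right, analysed by Grytczuk, Kozik, and Micek~\cite{GKM} and by Shur~\cite{ShurGen}. The binary encoding in Section~\ref{sec:ternary} is of the type introduced by Pansiot~\cite{Pansiot} and used for ternary squares in~\cite{ShurCirc}. The estimate that follows it is an explicit instance of the exponential decay of return probabilities on nonamenable groups, which goes back to Kesten~\cite{Kesten}.

Section~\ref{sec:prelim} fixes notation and disposes of duplications of length one. Section~\ref{sec:cap} proves the upper and lower bounds for general alphabets, Section~\ref{sec:ternary} treats three symbols, and Section~\ref{sec:conc} states what remains open.

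\section{Preliminaries}\label{sec:prelim}
Let $\Sigma$ be a finite alphabet with $|\Sigma|\ge2$. We write $|x|$ for the length of a string $x$ and $x_i$ for its $i$th symbol. A \emph{duplication} of length $|v|\ge1$ maps $\alpha v\beta$ to $\alpha vv\beta$, and the reverse operation is a \emph{deduplication}. For a nonempty seed $s$ and $1\le k\le\infty$, the system $S=(\Sigma,s,\Tk)$ is the set of strings obtained from $s$ by finitely many duplications of length at most $k$. It includes $s$. When $k=\infty$, we call $s$ an \emph{ancestor} of the strings in $S$. The growth rate and the capacity of $S$ are
\[
\lambda(S)=\limsup_{n\to\infty}|S\cap\Sigma^n|^{1/n},\qquad \capc(S)=\log_{|\Sigma|}\lambda(S).
\]
For a set $L$ of strings and $t>0$, let $L[t]=\sum_{x\in L}t^{|x|}$, which may be infinite. The radius of convergence of $S[t]$ is $1/\lambda(S)$.

A string is \emph{run-free} if no two adjacent symbols are equal. Let $\bar x$ be the run-free string obtained from $x$ by shortening every run to one symbol. For a run-free string $w$, the strings $x$ with $\bar x=w$ are all generated from $w$ by duplications of length one. Summing over the lengths of the runs gives
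\begin{equation}\label{eq:runs}
\sum_{x:\,\bar x=w}\Big(\frac{z}{1+z}\Big)^{|x|}=z^{|w|}\qquad(z>0).
\end{equation}
Deduplication preserves run-freeness, since it creates no new substring of length two.

\begin{lem}\label{lem:runs}
Let $S=(\Sigma,s,\Tk)$, and let $W$ be the set of run-free strings in $(\Sigma,\bar s,\Tk)$. Then $S[z/(1+z)]\le W[z]$ for all $z>0$.
\end{lem}
\begin{IEEEproof}
Suppose $y$ is obtained from $x$ by duplicating $v$. Then $\bar v$ is a substring of $\bar x$. If the first and last symbols of $v$ differ, $\bar y$ is obtained from $\bar x$ by duplicating $\bar v$. Otherwise, write $\bar v=v'a$ with $a\in\Sigma$. Then $\bar y=\bar x$ if $v'$ is empty, and $\bar y$ is obtained from $\bar x$ by duplicating $v'$ if it is not. By induction, $\bar x\in W$ for all $x\in S$. Now apply~\eqref{eq:runs}.
\end{IEEEproof}

\section{Capacity over General Alphabets}\label{sec:cap}
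The first part of this section proves the main theorem. The second part shows that its constant is not far from optimal.

\subsection{Upper Bound}
\begin{thm}\label{thm:main}
Let $S=(\Sigma,s,\Tk)$, where $\Sigma$, $s$, and $k\le\infty$ are arbitrary. For every $n$,
\[
|S\cap\Sigma^n|\le 0.504^{|\bar s|}\cdot3.9^n .
\]
In particular, $\capc(S)\le\log_{|\Sigma|}3.9$, which is less than $0.982$ whenever $|\Sigma|\ge4$.
\end{thm}

It suffices to treat $k=\infty$ and, since $\bar s$ generates $s$, a run-free seed $s$. Let $W$ be the set of run-free strings in $S$. We arrange $W$ in a tree.

A \emph{square} in $w$ is a pair $(e,p)$ such that $w_{e-2p+1}\cdots w_{e-p}=w_{e-p+1}\cdots w_e$. A square in $w\in W$ is \emph{admissible} if deduplicating it gives a string in $S$, and hence in $W$. Each $w\in W\setminus\{s\}$ has an admissible square. Let $(e(w),p(w))$ be the lexicographically smallest one, and call the result of deduplicating it the \emph{parent} of $w$. Parents are shorter than their children, so this defines a tree on $W$ with root $s$. We put $e(s)=|s|+1$.

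A child $w$ of $w'$ is determined by the pair $(j,p)=(e(w)-p(w),\,p(w))$: it arises from $w'$ by duplicating the $p$ symbols that end at position $j$. Since $w$ is run-free, $p\ge2$. For any string $w$, let
\[
d_i(w)=\min\{d: 1\le d<i,\ w_{i-d}=w_i\},
\]
with $\min\emptyset=\infty$. For $w\in W$ we have $d_i(w)\ge2$. The next lemma restricts the pairs $(j,p)$ that can occur.

\begin{lem}\label{lem:children}
Let $w$ be the child of $w'$ given by $(j,p)$, and let $e'=e(w')$. Then one of the following holds.
\begin{enumerate}
\item[(I)] $j<e'$ and $p\notin\{d_j(w'),\,d_j(w')+1\}$.
\item[(II)] $w'\ne s$ and, with $p'=p(w')$, there are integers $m\ge1$ and $1\le h\le p'-1$ such that $j=e'+m$ and $p=p'+h+m$. Moreover, the first $p'+h$ symbols of the duplicated block have period $p'$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Write $w'=\alpha v\beta$ and $w=\alpha vv\beta$, where $|v|=p$ and $|\alpha v|=j$. We repeatedly use the fact that no admissible square of $w$ ends before position $j+p$.

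First, $\alpha$ does not end with the last symbol of $v$. Otherwise $(j+p-1,p)$ would be a square in $w$ whose deduplication also gives $w'$. Hence $d_j(w')\ne p$.

Second, $v$ has no \emph{border}, that is, no nonempty proper prefix that is also a suffix. Otherwise its shortest border $b$ gives $v=bcb$, with $c$ possibly empty. The square $bb$ in the middle of $vv$ ends before position $j+p$. Deduplicating it gives $\alpha bcbcb\beta$, which is obtained from $w'$ by duplicating $bc$. So this square would be admissible. In particular, the first and last symbols of $v$ differ, and $d_j(w')\ne p-1$.

If $j<e'$, we have proved (I). Suppose $j\ge e'$. Then $w'\neq s$, and the square $(e',p')$ of $w'$, say $xx$, lies within $\alpha v$. It is therefore also a square of $w$, and it is not admissible there. Let $w''$ be the parent of $w'$, and let $y\notin S$ be the result of deduplicating this square in $w$. Put $o=e'-|\alpha|$, so that $o\le p$. We rule out two ranges of $o$.

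If $o\le p'$, the first copy of $x$ lies within $\alpha$. Deleting it turns $\alpha$ into some $\alpha'$, and $w''=\alpha'v\beta$ and $y=\alpha'vv\beta$. Hence $y\in S$, a contradiction.

If $o\ge2p'$, then $xx$ lies within $v$. Deduplicating it turns $v$ into some $v'$, and $w''=\alpha v'\beta$ and $y=\alpha v'v\beta$. We can obtain $y$ from $w''$ by duplicating $v'$ and then duplicating $x$ in the second copy. Again $y\in S$, a contradiction.

Thus $o=p'+h$ with $1\le h\le p'-1$. The first $o$ symbols of $v$ form a suffix of $xx$, so they have period $p'$. Let $m=j-e'=p-o$. If $m=0$, then $v$ has period $p'<p$ and so has a border. Hence $m\ge1$, and (II) holds.
\end{IEEEproof}

The last duplication in Example~\ref{exm:greedy} is of type (II), with $p'=2$ and $h=m=1$.

To count the vertices of the tree, we need some constants. Let
\[
z=\tfrac{10}{29},\qquad \varphi=1.46,\qquad B=1.025 .
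\]
Let $\varphi_p$ and $B_p$ be as in Table~\ref{tab:const}, so that $\varphi_p=\varphi$ and $B_p=B$ for $p\ge7$, and put $\varphi_\infty=\varphi$. The sequence $\varphi_p$ is nondecreasing. For $2\le p<\infty$, define
\[
a_p=B_p\,z^p\varphi_p^{\,p-1},\qquad
R_p=B\,\frac{\varphi_p}{\varphi}\,(z\varphi)^p\,\frac{z\varphi^2}{1-z\varphi^2}\sum_{h=1}^{p-1}(z\varphi_p)^h .
\]

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$p$ & $2$ & $3$ & $4$ & $5$ & $6$ & $\ge7$\\\hline\hline
$\varphi_p$ & $1.09$ & $1.25$ & $1.345$ & $1.4$ & $1.43$ & $1.46$\\\hline
$B_p$ & $1.203$ & $1.192$ & $1.132$ & $1.078$ & $1.043$ & $1.025$\\\hline\hline
$a_p\le$ & $0.1560$ & $0.0764$ & $0.0390$ & $0.0202$ & $0.0105$ & $0.0116$ (in total)\\\hline
$\sum_{r\notin\{p,p+1\}}a_r\le$ & $0.0813$ & $0.1983$ & $0.2545$ & $0.2830$ & $0.2975$ & $0.3137$\\\hline
$1-1/\varphi_p\ge$ & $0.0825$ & $0.2000$ & $0.2565$ & $0.2857$ & $0.3006$ & $0.3150$\\\hline
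$R_p\le$ & $0.2023$ & $0.1917$ & $0.1311$ & $0.0779$ & $0.0429$ & $0.0237$\\\hline
\end{tabular}
\caption{Constants for Theorem~\ref{thm:main}. The first two rows are exact definitions.}
\label{tab:const}
\end{table}

\begin{lem}\label{lem:const}
These constants satisfy
\begin{align}
\sum_{p\ge2,\ p\notin\{d,d+1\}}a_p&\le1-1/\varphi_d &&(2\le d\le\infty),\label{eq:A}\\
1+R_p&\le B_p &&(p\ge2),\label{eq:B}\\
B_p\varphi_p^{\,i}&\le B\varphi^i &&(p\ge4,\ i\ge2).\label{eq:C}
\end{align}
\end{lem}
\begin{IEEEproof}
We have $z\varphi=73/145<0.504$ and $z\varphi^2<0.736$. For $r\ge7$,
\[
\sum_{p\ge r}a_p=\frac{Bz(z\varphi)^{r-1}}{1-z\varphi},
\]
which is less than $0.0116$ for $r=7$ and less than $0.0059$ for $r=8$. Together with the values of $a_2,\dots,a_6$, this gives the fourth row of Table~\ref{tab:const}. The last entry of that row bounds the sum of all the $a_p$. Comparison with the fifth row proves~\eqref{eq:A}.

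Since $Bz\varphi/(1-z\varphi^2)<1.948$, we have $R_p\le1.948\,\varphi_p(z\varphi)^p\sum_{h=1}^{p-1}(z\varphi_p)^h$. For $p\ge7$, this is at most $1.948\,\varphi\,(z\varphi)^8/(1-z\varphi)$. These bounds give the last row and prove~\eqref{eq:B}.

As $\varphi_p\le\varphi$, it is enough to check~\eqref{eq:C} for $i=2$. For $p=4,5,6$, the left side is less than $2.14$, while $B\varphi^2>2.18$. For $p\ge7$, the two sides are equal.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
For $w\in W$, let $P_j(w)=\prod_{i=1}^{j}\varphi_{d_i(w)}$, with $P_0(w)=1$. Define
\[
\Phi(s)=P_{|s|}(s),\qquad \Phi(w)=B_{p(w)}\,P_{e(w)-1}(w)\quad(w\ne s).
\]
We claim that every $w'\in W$ satisfies
\begin{equation}\label{eq:key}
1+\sum_{w\text{ child of }w'}z^{|w|-|w'|}\,\Phi(w)\le\Phi(w').
\end{equation}
Write $e'=e(w')$, $P_j=P_j(w')$, and $d_j=d_j(w')$. The child $w$ given by $(j,p)$ agrees with $w'$ in the first $j$ positions, so
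\begin{equation}\label{eq:child}
z^{|w|-|w'|}\Phi(w)=z^pB_p\,P_j\prod_{i=1}^{p-1}\varphi_{d_{j+i}(w)} .
\end{equation}
Positions $j+1,\dots,j+p-1$ lie in the new copy, and therefore $d_{j+i}(w)\le p$. We treat the two types in Lemma~\ref{lem:children} separately.

\emph{Type (I):} The quantity~\eqref{eq:child} is at most $a_pP_j$. By~\eqref{eq:A}, these children contribute at most
\[
\sum_{j=1}^{e'-1}P_j\Big(1-\frac1{\varphi_{d_j}}\Big)=\sum_{j=1}^{e'-1}(P_j-P_{j-1})=P_{e'-1}-1 .
\]
The seed has no other children, so this proves~\eqref{eq:key} for $w'=s$.

\emph{Type (II):} Here $j=e'+m$ and $p=p'+h+m\ge4$. A square of period $p'$ ends at position $e'$ of $w'$, so $d_{e'}\le p'$ and
\[
P_j\le P_{e'-1}\,\varphi_{p'}\,\varphi^m .
\]
The first $p'+h$ symbols of the new copy have period $p'$. Hence $d_{j+i}(w)\le p'$ for the $h$ indices $p'<i\le p'+h$, and all of these indices are at most $p-1$. The product in~\eqref{eq:child} has $p'+m-1\ge2$ other factors, each at most $\varphi_p$. By~\eqref{eq:C}, the quantity~\eqref{eq:child} is at most
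\[
z^{p'+h+m}\cdot P_{e'-1}\varphi_{p'}\varphi^m\cdot\varphi_{p'}^{\,h}\cdot B\varphi^{p'+m-1}
=P_{e'-1}\,B\,\frac{\varphi_{p'}}{\varphi}\,(z\varphi)^{p'}(z\varphi_{p'})^h(z\varphi^2)^m .
\]
Summing over $m\ge1$ and $1\le h\le p'-1$ gives $P_{e'-1}R_{p'}$. So the left side of~\eqref{eq:key} is at most $(1+R_{p'})P_{e'-1}$, which is at most $\Phi(w')$ by~\eqref{eq:B}. This proves the claim.

Let $W_t$ be the finite set of strings at depth $t$ in the tree. By~\eqref{eq:key} and induction on $t$,
\[
\sum_{i<t}W_i[z]+\sum_{w\in W_t}z^{|w|}\Phi(w)\le z^{|s|}\Phi(s)\le(z\varphi)^{|s|}.
\]
Letting $t\to\infty$, we get $W[z]\le0.504^{|s|}$. Since $z/(1+z)=1/3.9$, Lemma~\ref{lem:runs} gives $S[1/3.9]\le0.504^{|s|}$. The theorem follows by keeping only the strings of length $n$ in this sum.
\end{IEEEproof}

Because the bound is uniform in the seed, it also applies to seeds whose length is proportional to $n$.

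\begin{cor}\label{cor:random}
If $|\Sigma|=4$, the fraction of strings in $\Sigma^n$ that have an ancestor of length at most $n/17$ is at most $4\cdot0.9994^n$.
\end{cor}
\begin{IEEEproof}
If $s$ is an ancestor of $x$, then so is $\bar s$. There are $4\cdot3^{i-1}$ run-free strings of length $i$. By Theorem~\ref{thm:main}, the fraction is at most
\[
\Big(\frac{3.9}{4}\Big)^n\sum_{1\le i\le n/17}4\cdot3^{i-1}\,0.504^i\le4\cdot0.975^n\cdot1.512^{n/17}.
\]
Finally, $1.512^{1/17}<1.025$ and $0.975\cdot1.025<0.9994$.
\end{IEEEproof}

\subsection{Lower Bounds}
\begin{thm}\label{thm:lower}
Let $S=(\Sigma,s,\Tk)$ with $4\le k\le\infty$. Suppose that $s$ has a substring consisting of $h$ distinct symbols, where $h\le k$. Then
\[
\lambda(S)\ge\begin{cases}2.923&\text{if }h=3,\\ 3.032&\text{if }h=4,\\ 3.5&\text{if }h=11.\end{cases}
\]
For $k=\infty$, it is enough that $s$ contains $h$ distinct symbols.
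\end{thm}
\begin{IEEEproof}
The last assertion follows from the first and Example~\ref{exm:expr}, applied to the symbols that occur in $s$. To prove the first, we construct a family of strings in $S$, show that each has a unique parsing, and count them. We use the notation of regular expressions.

\emph{Part 1: Construction.} For a string $u$ of at least three distinct symbols and $2\le p\le|u|$, we define sets $L_p(u)$ by simultaneous recursion on the length of their members. Put
\[
K_p(u)=\big(L_2(u)\cup\dots\cup L_p(u)\big)^*.
\]
For $p\ge3$, let $v=v_1\cdots v_p$ be the suffix of $u$ of length $p$, let $v^{(i)}=v_{i+1}\cdots v_pv_1\cdots v_i$, and set
\[
L_p(u)=v_1\,K_{p-1}(v^{(1)})\,v_2\,K_{p-1}(v^{(2)})\cdots v_{p-1}\,K_{p-1}(v^{(p-1)})\,v_p .
\]
For $p=2$, let $cab$ be the last three symbols of $u$, and set
\[
L_2(u)=a\,M(u)^*\,b,\qquad M(u)=c\,\big(ac\cup L_3(bac)\big)^*\,ab\,L_3(cab)^*\,a .
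\]

Say that $y$ can be \emph{inserted after} $u$ if $u$ generates $uy$ by duplications of length at most $k$. If $y_1$ and $y_2$ can be inserted after $u$, then so can $y_1y_2$, by inserting $y_2$ first. By induction on length, every member of $L_p(u)$ with $p\le k$ can be inserted after $u$, and every member of $M(u)$ can be inserted after $caba$. Indeed, we duplicate $v$, $ab$, or $caba$, as appropriate, and then fill in the starred parts from right to left.

Every member of $L_p(u)$ begins with the $p$th symbol from the end of $u$ and ends with the last symbol of $u$. Every member of $M(u)$ begins with $c$ and ends with $a$. It follows by induction that all members of $K_p(u)$ are run-free.

\emph{Part 2: Unique parsing.} Read a member of $K_h(u)$, where $|u|=h$, from left to right. At each star, the next one or two symbols determine which alternative comes next or whether the star has ended:
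\begin{itemize}
\item In $K_h(u)$, the alternatives begin with different symbols, and the star ends with the string.
\item In $K_{p-1}(v^{(i)})$, the alternatives begin with different symbols, none of which is the exit symbol $v_{i+1}$.
\item In $M(u)^*$, a repetition begins with $c$, and the exit is $b$.
\item In $(ac\cup L_3(bac))^*$, the alternatives begin with $ac$ and $b$, and the exit is $ab$.
\item In $L_3(cab)^*$, a repetition begins with $c$, and the exit is $a$.
\end{itemize}
Hence the parsing is unique.

\emph{Part 3: Counting.} Write $s=\alpha u\beta$, where $u$ consists of $h$ distinct symbols. By Part 1, $S$ contains $\alpha ux\beta$ whenever $\bar x\in K_h(u)$. By~\eqref{eq:runs}, if $K_h(u)[z]=\infty$, then $\lambda(S)\ge1+1/z$. It thus suffices to prove divergence at $z=0.52$, $0.492$, and $0.4$ for $h=3$, $4$, and $11$, respectively.

Suppose instead that $K_h(u)[z]<\infty$. The numbers $\ell_p=L_p(u)[z]$ do not depend on the names of the symbols. Put $\Lambda_p=\ell_2+\dots+\ell_p$. By Part 2, we have $\Lambda_h<1$ and
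\begin{equation}\label{eq:ell}
\ell_p=\frac{z^p}{(1-\Lambda_{p-1})^{p-1}}\quad(3\le p\le h),\qquad
\ell_2=z^2\Big(1-\frac{z^4}{(1-z^2-\ell_3)(1-\ell_3)}\Big)^{-1},
\end{equation}
where every factor in a denominator is positive. Substituting $\ell_3=z^3/(1-\ell_2)^2$ in the second equation gives $\ell_2=F(\ell_2)$, with $F$ increasing on $[0,\ell_2]$. So a lower bound $t$ for $\ell_2$ yields the lower bound $F(t)$, and we may start from $\ell_2\ge z^2$. Note also that $\Lambda_{h-1}\ge1-z$ is impossible, since it gives $\ell_h\ge z$ and $\Lambda_h\ge1$.

For $h=3$ and $z=0.52$, the successive lower bounds for $\ell_2$, rounded down at each step, are
\[
0.27,\ 0.343,\ 0.369,\ 0.386,\ 0.401,\ 0.419,\ 0.45,\ 0.55 .
\]
The last exceeds $1-z$, a contradiction.

For $h=4$ and $z=0.492$, we get $\ell_2\ge F(0.242)>0.279$ and then $\ell_3>0.229$. Thus $\Lambda_3>0.508=1-z$, a contradiction.

For $h=11$ and $z=0.4$, we get $\ell_2\ge F(0.16)>0.166$. By~\eqref{eq:ell}, the numbers $\Lambda_2,\dots,\Lambda_{10}$ are at least
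\[
0.166,\ 0.258,\ 0.320,\ 0.367,\ 0.407,\ 0.444,\ 0.483,\ 0.534,\ 0.635 .
\]
Again the last exceeds $1-z$.
\end{IEEEproof}

\section{Ternary Systems}\label{sec:ternary}
The system $(\{0,1,2\},012,\mathcal T^{tan}_{\le4})$ is fully expressive by~\cite[Theorem~4]{JFB}. So it has no forbidden substring, and its growth rate is at most $3$ and hence not restricted by Theorem~\ref{thm:main}. We show that it nevertheless misses almost all strings.

\begin{thm}\label{thm:ternary}
Let $S=(\{0,1,2\},s,\Tk)$, where $s$ is arbitrary and $k\le5$. Then $\lambda(S)\le1+1/0.503<2.989$, and so $\capc(S)<0.997$.
\end{thm}
\begin{IEEEproof}
If $|\bar s|=1$, then $\lambda(S)=1$, so assume $|\bar s|\ge2$. Let $W$ be as in Lemma~\ref{lem:runs}. Each $w\in W$ is reached from $\bar s$ through run-free strings, by duplications of lengths between $2$ and $5$. In particular, it has the same first two symbols as $\bar s$. We first find a quantity that these duplications preserve, and then count the strings on which it takes a given value.

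\emph{Part 1: The invariant.} The \emph{code} of a run-free ternary string $w$ is the binary string of length $|w|-2$ whose $i$th bit is $0$ if $w_i=w_{i+2}$ and $1$ otherwise. A string in $W$ is determined by its code. Duplicating a block $v$ with $|v|\ge2$ replaces an occurrence of the code of $v$ by the code of $vv$ and changes nothing else. For the result to be run-free, the first and last symbols of $v$ must differ. Up to renaming the symbols, there are ten such blocks of length $2$ to $5$. They are listed below, with $\varepsilon$ for the empty string.
\[
\begin{array}{|c|c|c||c|c|c|}
\hline
v&\text{code of }v&\text{code of }vv&v&\text{code of }v&\text{code of }vv\\\hline
ab&\varepsilon&00&ababc&001&00111001\\
abc&1&1111&abacb&011&01110011\\
abab&00&000000&abcab&111&11100111\\
abac&01&010101&abcac&110&11001110\\
abcb&10&101010&abcbc&100&10011100\\\hline
\end{array}
\]
In every case the change is a composition of the following moves: insert $00$ anywhere, insert $111$ immediately after a $1$, or insert $0101$ immediately after a $1$. For the blocks of length $5$, insert $111$ first and then $00$.

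Let $G=\langle\sigma,\tau\mid\sigma^2=\tau^3=1\rangle$, the free product of cyclic groups of orders $2$ and $3$. For a binary string $x=0^{r_1}1\,0^{r_2}1\cdots0^{r_m}1\,0^{r}$, define
\[
\gamma(x)=g_1g_2\cdots g_m\in G,\qquad
g_i=\begin{cases}\tau&\text{if $r_i$ is even},\\ \sigma&\text{if $r_i$ is odd}.\end{cases}
\]
The first move preserves the parity of every $r_i$, the second inserts a factor $\tau^3$, and the third inserts a factor $\sigma^2$. Therefore $\gamma$ takes the same value, say $g_0$, on the codes of all strings in $W$.

\emph{Part 2: Counting.} Let $z=0.503$. The sums of $z^{|0^r1|}$ over even $r$ and over odd $r$ are, respectively,
\[
\omega_\tau=\frac{z}{1-z^2}<0.6734,\qquad\omega_\sigma=\frac{z^2}{1-z^2}<0.3388 .
\]
Every $g\in G$ is uniquely a product in which the factor $\sigma$ alternates with factors from $\{\tau,\tau^2\}$. Let $X=0.8$ and $Y=0.925$. Assign weights $X$, $Y^2$, and $Y$ to the factors $\sigma$, $\tau$, and $\tau^2$, respectively. Let $\psi(g)$ be the product of the weights of the factors of $g$, with $\psi(1)=1$. Then
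\[
\frac{\omega_\tau\psi(g\tau)+\omega_\sigma\psi(g\sigma)}{\psi(g)}=
\begin{cases}
\omega_\tau Y^2+\omega_\sigma/X<0.9997&\text{if $g$ ends with $\sigma$},\\
\omega_\tau/Y+\omega_\sigma X<0.9991&\text{if $g$ ends with $\tau$ or $\tau^2$},\\
\omega_\tau Y^2+\omega_\sigma X<0.85&\text{if $g=1$}.
\end{cases}
\]
By induction on $m$, it follows that
\[
\sum_{x\in(0^*1)^m}z^{|x|}\,\psi(\gamma(x))\le1\qquad(m\ge0).
\]
Consider the binary strings $x$ of length $N$ with $\gamma(x)=g_0$. There are at most $(N+1)^2$ choices for the number $m$ of ones and the number $r$ of trailing zeros. For each choice, the last inequality allows at most $z^{-(N-r)}/\psi(g_0)$ strings. Hence $W$ has at most $(N+1)^2z^{-N}/\psi(g_0)$ members of length $N+2$, and $W[t]<\infty$ for every $t<z$. By Lemma~\ref{lem:runs}, $\lambda(S)\le1+1/z$.
\end{IEEEproof}

Combining Theorems~\ref{thm:lower} and~\ref{thm:ternary} with the expressiveness result quoted above gives the following.

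\begin{cor}\label{cor:ternary}
For $k\in\{4,5\}$, the system $S=(\{0,1,2\},012,\Tk)$ is fully expressive and satisfies $0.976<\capc(S)<0.997$.
\end{cor}

\section{Conclusion}\label{sec:conc}
Over four or more symbols, tandem duplication does not have full capacity, even with no restriction on the duplication length. The supremum of $\lambda(S)$ over all alphabets, seeds, and lengths lies between $3.5$ and $3.9$. Over three symbols, duplications of length up to $5$ suffice for full expressiveness but not for full capacity. We have not determined the exact value of any of these capacities or of the supremum.

The natural goal is a complete list of the systems with full capacity, and we fall short of it in one case: three symbols and $6\le k\le\infty$. There, for the seed $012$, we know only that the capacity exceeds $0.976$. The proof of Theorem~\ref{thm:ternary} does not extend to this case. Duplicating $012021$ changes its code from $1101$ to $1101101101$, and so changes $\gamma$ from $\tau^2\sigma$ to $\tau^2\sigma\tau\sigma\tau\sigma$. Deciding whether the unrestricted ternary system has capacity $1$ would complete the classification of unrestricted systems by alphabet size.

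\end{document}
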